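\documentclass[a4paper, oneside, 10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{setup}{Setup}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{k}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\es}{\varnothing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\modu}{mod}

\begin{document}

\title[Higher representation-finite incidence algebras of cell complexes]{Higher representation-finite incidence algebras of cell complexes and Kuratowski's graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

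\begin{abstract}
For every $n$ we determine the simplicial complexes whose incidence algebra is $n$-representation-finite. Apart from a point, they are the boundary of the $n$-dimensional cross-polytope and the joins of van Kampen--Flores complexes. For centrally symmetric polytopes the answer is the class of Hanner polytopes. Both results rest on a bound for arbitrary regular cell complexes, obtained from Smith theory: the $\tau_n^-$-orbit of a projective module has length at most three. The case $n=2$ explains several of the sporadic quadratic monomial algebras of Jacobsen, Sand\o y and Vaso.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Background}
The $n$-representation-finite algebras \cite{IO11} play the role of Dynkin quivers in Iyama's higher Auslander--Reiten theory. For $n>1$ there is no analogue of Gabriel's theorem, and one looks for natural classes of algebras in which a complete list can be given.

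Sand\o y and Thibault \cite{ST24} studied quadratic monomial algebras, and for $n=2$ they reduced the problem to star algebras. Jacobsen, Sand\o y and Vaso \cite{JSV24} encoded a star algebra $\Lambda$ by a bipartite graph $\overline{B_\Lambda}$ and replaced $\Lambda$ by a derived equivalent algebra $\Gamma_\Lambda$. In characteristic zero, using graph catalogues and computer calculations, they found the $2$-representation-finite algebras for which this graph is regular or edge-transitive. They asked whether there are any others.

Up to bipartite complements, their list has one trivial member, the Heawood graph, and three more graphs. These three are obtained by subdividing every edge of the square $C_4$ and of the Kuratowski graphs $K_5$ and $K_{3,3}$. In each of the three cases $\Gamma_\Lambda$ is the incidence algebra of the poset formed by the empty set, the vertices and the edges of the unsubdivided graph. The algebras of Dynkin type $A_2$, $A_3$ and $D_4$ come in the same way from one, two and three points.

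This suggests a problem in all dimensions. For a finite regular cell complex $K$, let $\Gamma_K$ be the incidence algebra of its face poset, the empty cell included. It is a Koszul algebra of global dimension $\dim K+1$ \cite{Yan05}, and it is levelled in the sense of \cite{JSV24}. When is it $n$-representation-finite?

\subsubsection*{Main results}
We solve this problem for simplicial complexes, for all $n$, in any characteristic, and with no assumption of symmetry. The \emph{van Kampen--Flores complex} $Z_m$ consists of the subsets with at most $m$ elements of a set with $2m+1$ elements. Thus $Z_1$ is three points, $Z_2=K_5$ and $Z_1*Z_1=K_{3,3}$, where $*$ denotes the join.

\begin{thm}[Theorem \ref{thm:simplicial}]\label{thm:A}
Let $K$ be a finite simplicial complex and let $n\geq 1$. Then $\Gamma_K$ is $n$-representation-finite if and only if one of the following holds.
\begin{enumerate}[(a)]
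\item $n=1$ and $K$ is a point.
\item $K$ is the boundary of the $n$-dimensional cross-polytope.
\item $K\cong Z_{n_1}*\cdots*Z_{n_t}$ for a partition $n=n_1+\cdots+n_t$.
\end{enumerate}
The algebra is $2$-homogeneous in case (b) and $3$-homogeneous in case (c).
\end{thm}

The complexes in (c) are the classical examples of $(n-1)$-dimensional complexes that do not embed in $\RR^{2n-2}$, see \cite{Gru69,Mel11}. Following \cite{Sar91} we call them \emph{Kuratowski complexes}. That (b) and the joins of copies of $Z_1$ give $n$-representation-finite algebras is a case of the tensor product theorem of Herschend and Iyama \cite[Corollary 1.5]{HI11}.

The main point of Theorem \ref{thm:A} is that the list is complete. This comes from the following bound.

\begin{thm}[Theorem \ref{thm:bound}]\label{thm:B}
Let $K$ be a finite regular cell complex other than a point. If $\Gamma_K$ is $n$-representation-finite, then it is $\ell$-homogeneous with $\ell\in\{2,3\}$.
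\end{thm}

To prove it, we describe the powers of the inverse Nakayama functor by complexes of sequences of cells in which consecutive cells are disjoint. Cyclic sequences carry an action of a dihedral group. Smith theory for the rotations, followed by the Lefschetz formula for a reflection, shows that certain modules in the $n$-cluster tilting subcategory are one-dimensional at the empty cell. By Dirichlet's theorem on primes, this can only happen if $\ell\leq 3$.

The bound also settles the case of centrally symmetric polytopes. Recall that a \emph{Hanner polytope} is obtained from centred segments by taking products and direct sums.

\begin{thm}[Theorem \ref{thm:polytopes}]\label{thm:C}
Let $Q$ be a centrally symmetric convex polytope of dimension $n$. Then $\Gamma_{\partial Q}$ is $n$-representation-finite if and only if $Q$ is a Hanner polytope.
\end{thm}

The duality behind our description of the Nakayama functor is due to Yanagawa \cite{Yan05}, who also found the periodicity for a simplex \cite{Yan04}. Rotating a tensor power of a bimodule in order to apply Smith theory to Hochschild homology is an idea used by Lipshitz and Treumann \cite{LT16}. The last combinatorial step towards Theorem \ref{thm:A} is a form of a theorem of Sarkaria \cite{Sar91}, and we include a proof.

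\subsubsection*{Applications}
For $n=2$ we obtain the following, in any characteristic and without computer calculations.

\begin{cor}[Corollary \ref{cor:star}]
Let $\Lambda$ be a star algebra and let $B$ be $\overline{B_\Lambda}$ or its bipartite complement. Assume that all vertices in one colour class of $B$ have degree $2$. Then $\Lambda$ is $2$-representation-finite if and only if $B$ is the subdivision of $C_4$, $K_5$ or $K_{3,3}$.
\end{cor}

We also show that all algebras in Theorem \ref{thm:A}(c) with the same $n$ are derived equivalent (Proposition \ref{prop:derived}).

We do not settle the question of \cite{JSV24} for arbitrary star algebras. Our reflection exists because disjointness of cells is a symmetric relation, and we know no substitute for it when $\Gamma_\Lambda$ does not come from a cell complex, as for the Heawood graph. We also leave open the following question, for which the dichotomial complexes of Melikhov \cite{Mel11} are a natural source of candidates.

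\begin{question}
Which non-simplicial regular cell complexes occur in Theorem \ref{thm:B}?
\end{question}

\subsubsection*{Outline of the paper}
Section \ref{sec:background} fixes notation. Section \ref{sec:nakayama} computes the inverse Nakayama functor of $\Gamma_K$, and Section \ref{sec:cyclic} contains the fixed point argument. Theorem \ref{thm:B} is proved in Section \ref{sec:bound}, and Theorems \ref{thm:A} and \ref{thm:C} in Section \ref{sec:classification}. The applications are in Section \ref{sec:applications}.

\section{Background}\label{sec:background}

\subsection{Conventions and notation}
We work over an algebraically closed field $\K$. Algebras and modules are finite-dimensional, and $D=\Hom_\K(-,\K)$. Complexes of modules are graded cohomologically, and $\Hom$ is taken in the bounded derived category.

\subsection{Higher-dimensional homological algebra}
Let $\Gamma$ be an algebra of finite global dimension. The derived Nakayama functor $\nu$ is a Serre functor of $\mathrm{D}^{\mathrm b}(\modu\Gamma)$. It sends each indecomposable projective module to the corresponding injective module. We put $\nu_n=\nu[-n]$ and use the following form of the definition \cite[Proposition 2.6]{HIO14}.

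\begin{defin}
The algebra $\Gamma$ is \emph{$n$-representation-finite} if $\gldim\Gamma\leq n$ and, for each indecomposable projective module $P$, there is an integer $\ell_P\geq 1$ such that $\nu_n^{-(\ell_P-1)}P$ is an injective module. It is \emph{$\ell$-homogeneous} if moreover $\ell_P=\ell$ for all $P$.
\end{defin}

In this situation $\nu_n^{-j}P$ is a module for $0\leq j\leq \ell_P-1$ by \cite[Proposition 2.3]{HIO14}, and $\nu_n^{-\ell_P}P\cong P'[n]$ with $P'$ indecomposable projective. Being $n$-representation-finite is preserved on passing to the opposite algebra.

\subsection{Cell complexes}
A \emph{cell complex} is a finite regular CW complex $K$. We identify it with its poset of cells, whose least element is the empty cell $\es$. Unless it arises as a subcomplex, $K$ is assumed to have a vertex. The \emph{rank} of a cell is $|\sigma|=\dim\sigma+1$, and the rank of $K$ is the largest rank of a cell. Maximal cells are called \emph{facets}. We put $\bar\sigma=\{\tau\mid\tau\leq\sigma\}$, and we write $\sigma\perp\tau$ if $\sigma$ and $\tau$ have no common vertex. Note that $\sigma\perp\sigma$ only for $\sigma=\es$. The join of cell complexes is a cell complex, and its poset of cells is the product of their posets.

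Fix incidence numbers $\varepsilon(\tau,\sigma)$. For a convex subset $U\subseteq K$, let $C^*(U)$ be the complex with basis $U$, with $\sigma$ in degree $|\sigma|$ and differential $\sigma\mapsto\sum_{\tau\in U}\varepsilon(\tau,\sigma)\tau$. We denote its cohomology by $H^*(U)$. The dual complex $C_*(U)$ has $\sigma$ in degree $-|\sigma|$. For a subcomplex $L$, the space $H^i(L)$ is the reduced cohomology of $L$ in dimension $i-1$. We call $U$ \emph{acyclic} if $H^*(U)=0$. Every interval $[\sigma,\tau]$ with $\sigma<\tau$ is acyclic.

\subsection{Fixed points}
Let $\FF$ be a field. We call a cell complex $X$ an \emph{$\FF$-sphere} if $H^*(X;\FF)$ has total dimension one. This includes $X=\{\es\}$. We write $\tilde\chi(X)$ for the reduced Euler characteristic. These notions can be read off from the order complex of $X\setminus\{\es\}$, so they make sense for any finite poset with a least element. Applying the theorems of Smith \cite[Chapter III, \S5]{Bre72} and Hopf to the order complex gives the following.

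\begin{thm}\label{thm:smith}
Let $X$ be a finite poset with a least element.
\begin{enumerate}[(a)]
\item If $X$ is an $\FF_p$-sphere and a finite $p$-group $A$ acts on $X$, then the fixed subposet $X^A$ is an $\FF_p$-sphere.
\item The alternating trace of an automorphism $\rho$ of $X$ on reduced rational cohomology is $\tilde\chi(X^\rho)$.
\end{enumerate}
\end{thm}

\section{Incidence algebras of cell complexes}\label{sec:nakayama}

Let $K$ be a cell complex. We view $\Gamma_K$-modules as covariant functors from $K$ to vector spaces. For a convex subset $U$, let $\K_U$ be the module with value $\K$ on $U$, value zero elsewhere, and identity maps within $U$. The indecomposable projective, injective and simple modules at a cell $F$ are
\[
P_F=\K_{\{\sigma\geq F\}},\qquad I_F=\K_{\bar F},\qquad S_F=\K_{\{F\}}.
\]
Since intervals are acyclic, the incidence numbers give minimal resolutions
\begin{gather}
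0\to S_\sigma\to I_\sigma\to\bigoplus_{H\leq\sigma,\ |H|=|\sigma|-1}I_H\to\cdots\to I_\es\to 0,\label{eq:inj}\\
\cdots\to\bigoplus_{\tau\geq\sigma,\ |\tau|=|\sigma|+1}P_\tau\to P_\sigma\to S_\sigma\to 0.\label{eq:proj}
\end{gather}
In particular, $\gldim\Gamma_K$ is the rank of $K$.

\begin{lem}\label{lem:formula}
For every module $M$, the object $\nu^{-1}M$ is naturally represented by the complex of modules
\begin{equation}\label{eq:formula}
G\longmapsto\bigoplus_{\sigma\in K}M(\sigma)\otimes C_*(\bar\sigma\cap\bar G)[-|\sigma|].
\end{equation}
The differential is the signed sum of the boundary map of $C_*$ and of the maps $M(\sigma)\to M(\tau)$ multiplied by $\varepsilon(\tau,\sigma)$.
\end{lem}

\begin{proof}
Consider the complex $R(M)=\bigoplus_{H\leq\sigma}M(\sigma)\otimes I_H$, where the summand $(H,\sigma)$ has degree $|\sigma|-|H|$ and the differential is as described; compare \cite[Section 3]{Yan05}. The canonical maps $M\to M(\sigma)\otimes I_\sigma$, with suitable signs depending on $|\sigma|$, define a natural chain map $M\to R(M)$. For $M=S_\sigma$ this is \eqref{eq:inj}. As $R$ is exact, induction on length shows that $R(M)$ is an injective resolution of $M$. Now $\nu^{-1}$ replaces each $I_H$ by $P_H$, and $P_H(G)\neq0$ exactly when $H\leq G$.
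\end{proof}

\begin{defin}
We say that $K$ has \emph{acyclic intersections} if $\bar\sigma\cap\bar\tau$ is acyclic over $\K$ whenever $\sigma\not\perp\tau$.
\end{defin}

This holds for simplicial complexes. For any $K$, and over any field, define a complex of modules $\Xi M$ by
\[
(\Xi M)(G)=\bigoplus_{\sigma\perp G}M(\sigma)[-|\sigma|].
\]
The differential is the cellular coboundary, and the structure maps for $G\leq G'$ are the projections. The functor $\Xi$ is exact. So it extends to bounded complexes, and it preserves quasi-isomorphisms.

\begin{lem}\label{lem:xi}
If $K$ has acyclic intersections, then $\nu^{-1}\cong\Xi$.
\end{lem}

\begin{proof}
The summands of \eqref{eq:formula} with $\sigma\not\perp G$ form a subcomplex of submodules. It is acyclic by assumption, as one sees by filtering by $|\sigma|$. The quotient is $\Xi M$.
\end{proof}

For $j\geq1$ and cells $F,G$, consider the following convex set of cells of the $j$-fold join of $K$:
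\[
\Delta_j(F,G)=\{(\sigma_1,\dots,\sigma_j)\mid F\leq\sigma_1,\ \ \sigma_1\perp\sigma_2,\ \dots,\ \sigma_{j-1}\perp\sigma_j,\ \ \sigma_j\perp G\}.
\]
Iterating the definition of $\Xi$ gives
\begin{equation}\label{eq:powers}
(\Xi^jP_F)(G)=C^*(\Delta_j(F,G)).
\end{equation}
Likewise, $(\Xi^jS_F)(G)$ is spanned by those elements of $\Delta_j(F,G)$ with $\sigma_1=F$. We write $\Delta_j$ for the subcomplex $\Delta_j(\es,\es)$. Thus $\Delta_1=K$, and $\Delta_2$ is the deleted join of $K$.

\section{Cyclic deleted joins}\label{sec:cyclic}

Define a subcomplex of $\Delta_j$ by
\[
\Delta_j^\circ=\{(\sigma_1,\dots,\sigma_j)\in\Delta_j\mid\sigma_j\perp\sigma_1\}.
\]
The dihedral group of order $2j$ acts on this poset by permuting the entries. The next result is the key step of the article.

\begin{prop}\label{prop:key}
Assume that $K$ has acyclic intersections, and that there are integers $N\geq1$ and $d$ such that $\nu^{-N}P_F\cong P_F[-d]$ for all $F\in K$. Then $\tilde\chi(\Delta_j)=\pm1$ whenever $2j+1$ is a sufficiently large prime.
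\end{prop}

\begin{proof}
\emph{Step 1: change of field.} The autoequivalence $\nu^{-N}[d]$ fixes every indecomposable projective module up to isomorphism. It therefore preserves the dimensions of the spaces $\Hom(P_G,-[i])$, and so it fixes every simple module. By Lemma \ref{lem:xi}, the complex $(\Xi^NS_F)(G)$ is acyclic for $G\neq F$. For $G=F$ its cohomology is one-dimensional and lies in degree $d$.

These finitely many complexes are obtained from bounded complexes of finitely generated free abelian groups. Betti numbers over $\QQ$ are at most those over $\K$, and the Euler characteristics agree. So the same description of the cohomology holds over $\QQ$, and hence over $\FF_p$ for all sufficiently large primes $p$. Fix such a prime $p=2j+1$ which does not divide $N$. Over $\FF_p$ we then have $\Xi^NS_F\cong S_F[-d]$, and therefore
\begin{equation}\label{eq:modp}
\Xi^{mN}S_F\cong S_F[-md]\qquad\text{for all $m\geq1$ and $F\in K$.}
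\end{equation}

\emph{Step 2: a sphere.} Choose $r\geq1$ such that $q=p^r$ is congruent to $1$ modulo $N$. Filter $C^*(\Delta_q^\circ;\FF_p)$ by $|\sigma_1|+|\sigma_q|$. Up to shifts, the associated graded complex is the direct sum of the complexes
\[
(\Xi^{q-1}S_F)(G),\qquad F\perp G,
\]
where $F=\sigma_1$ and $G=\sigma_q$. By \eqref{eq:modp}, such a summand is acyclic unless $F=G$, in which case its cohomology is one-dimensional. But $F\perp F$ forces $F=\es$. Hence $\Delta_q^\circ$ is an $\FF_p$-sphere.

\emph{Step 3: rotations.} Rotation by $p$ places generates a $p$-group acting on $\Delta_q^\circ$. Its fixed points are the $p$-periodic sequences, and these form a poset isomorphic to $\Delta_p^\circ$. By Theorem \ref{thm:smith}(a), $\Delta_p^\circ$ is an $\FF_p$-sphere. Comparing Betti numbers and Euler characteristics as in Step 1, we see that it is a $\QQ$-sphere.

\emph{Step 4: a reflection.} Index the entries of $\Delta_p^\circ$ by $\ZZ/p$, and let $\rho$ be induced by $i\mapsto-i$. This involution acts by $\pm1$ on the one-dimensional rational cohomology. So its fixed subposet has reduced Euler characteristic $\pm1$ by Theorem \ref{thm:smith}(b).

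A fixed sequence satisfies $\sigma_j=\sigma_{-j}=\sigma_{j+1}$ and $\sigma_j\perp\sigma_{j+1}$, so $\sigma_j=\es$. It is determined by $(\sigma_0,\dots,\sigma_{j-1})$. Since $\perp$ is symmetric, this can be any element of $\Delta_j$. Thus the fixed subposet is isomorphic to $\Delta_j$.
\end{proof}

\section{Cell complexes and higher homological algebra}\label{sec:bound}

Throughout this section we make the following assumption.

\begin{setup}\label{setup}
$K$ is a cell complex other than a point, and $\Gamma_K$ is $n$-representation-finite. We write $\ell_F=\ell_{P_F}$.
\end{setup}

\subsection{Basic properties}

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}[(a)]
\item $K$ has rank $n$ and acyclic intersections.
\item If $M$ and $\nu_n^{-1}M$ are modules, then $\nu_n^{-1}M$ is generated by its value at $\es$.
\item For every cell $F$, the object $\nu_n^{-1}P_F$ is a module and $(\nu_n^{-1}P_F)(\es)\neq0$. In particular, $\ell_F\geq2$ and all facets have rank $n$.
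\end{enumerate}
\end{lem}

\begin{proof}
(a) Nonzero injective modules do not vanish at $\es$. So for $F\neq\es$ the module $P_F$ is not injective, and $\nu^{-1}P_F$ is nonzero and concentrated in degree $n$. Hence $\gldim\Gamma_K=n$, and $K$ has rank $n$.

Let $\sigma\neq\es$. Applying $\nu^{-1}$ to \eqref{eq:proj}, which has length at most $n-|\sigma|$, shows that $\nu^{-1}S_\sigma$ has cohomology only in degrees at least $|\sigma|$. On the other hand,
\[
(\nu^{-1}S_\sigma)(G)=C_*(\bar\sigma\cap\bar G)[-|\sigma|]
\]
by Lemma \ref{lem:formula}. So $C_*(\bar\sigma\cap\bar G)$ is exact except possibly at the term spanned by the empty cell. It is exact there as well if $\bar\sigma\cap\bar G$ has a vertex.

(b) By (a) and Lemma \ref{lem:xi} we have $\nu_n^{-1}M=H^n(\Xi M)$. The map $(\Xi M)(\es)\to(\Xi M)(G)$ is a surjection of complexes that vanish above degree $n$. So it is surjective on $H^n$.

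(c) If $P_F$ is not injective, then $\nu_n^{-1}P_F$ is a nonzero module, and its value $H^n(\{\sigma\geq F\})$ at $\es$ is nonzero by (b). This covers all $F\neq\es$, and it shows that facets have rank $n$. Suppose that $P_\es$ is injective. Then $K=\bar G$ for some cell $G$, which is not a vertex. For a vertex $v$, the set $\{\sigma\geq v\}=[v,G]$ is then acyclic, contrary to what we have just shown.
\end{proof}

From now on put
\[
\ell=\ell_\es,\qquad V_j=\nu_n^{-j}P_\es,\qquad b_j=\dim V_j(\es)\quad(0\leq j\leq\ell-1).
\]
By Lemma \ref{lem:basic}(b), the modules $V_0,\dots,V_{\ell-1}$ are generated at $\es$. In particular $b_j\geq1$.

\begin{lem}\label{lem:homogeneous}
The algebra $\Gamma_K$ is $\ell$-homogeneous. There is an automorphism $\pi$ of the poset $K$ such that $\nu_n^{-(\ell-1)}P_F\cong I_{\pi F}$ for all $F$.
\end{lem}

\begin{proof}
The autoequivalence $\Psi=\nu^{-1}\nu_n^{-(\ell-1)}$ commutes with $\nu_n$ and sends $P_\es$ to some $P_E$. Hence
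\[
H^n(\Delta_1(E,E))\cong\Hom(P_E,\nu_n^{-1}P_E)\cong\Hom(P_\es,V_1)\neq0.
\]
The set $\Delta_1(E,E)$ is empty unless $E=\es$. So $V_{\ell-1}\cong I_\es$.

Let $F$ be any cell. We have $\Hom(P_F,P_\es)\neq0$, and $\Hom(P_\es,\nu_n^{-1}P_F)\neq0$ by Lemma \ref{lem:basic}(c).

Suppose that $\ell_F<\ell$. Applying $\nu_n^{-\ell_F}$ to the first space gives $\Hom(P'[n],V_{\ell_F})\neq0$, where $P'$ and $V_{\ell_F}$ are modules. This is impossible.

Suppose that $\ell_F>\ell$. Applying $\nu_n^{-(\ell-1)}$ to the second space gives a nonzero map from $I_\es$ to the indecomposable module $\nu_n^{-\ell}P_F$. Since $I_\es=S_\es$ is simple and injective, this map is an isomorphism. Then $P_F\cong\nu_nP_\es=I_\es[-n]$, which is also impossible.

Thus $\ell_F=\ell$, and $\Psi P_F\cong P_{\pi F}$ for a permutation $\pi$ of $K$. As $\Hom(P_G,P_F)\neq0$ exactly when $F\leq G$, this permutation is an automorphism of the poset.
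\end{proof}

We have $\pi\es=\es$, so $V_{j+\ell}\cong V_j[n]$ for all $j$. Together with \eqref{eq:powers} this gives
\begin{equation}\label{eq:euler}
|\tilde\chi(\Delta_{j+m\ell})|=b_j\qquad\text{for }0\leq j\leq\ell-1\text{ and }m\geq1.
\end{equation}

\subsection{The length of the orbits}

\begin{lem}\label{lem:disjoint}
There are no subcomplexes $L,L'\subseteq K$ without common vertices such that $H^n(L)\neq0$ and $H^n(L')\neq0$.
\end{lem}

\begin{proof}
Otherwise the join $L*L'*L*\cdots$ with $\ell$ factors is a subcomplex of $\Delta_\ell$ carrying a nonzero cycle of rank $n\ell$. Since $\Delta_\ell$ has no cells of larger rank, $H^{n\ell}(\Delta_\ell)\neq0$. But this space is $H^0(V_\ell)(\es)$, and $V_\ell\cong P_\es[n]$.
\end{proof}

\begin{lem}\label{lem:middle}
We have $b_j\geq2$ for $1\leq j\leq\ell-2$.
\end{lem}

\begin{proof}
Suppose that $b_j=1$. The dual of $V_j(\es)=H^{nj}(\Delta_j)$ is the space of cycles of rank $nj$ in $\Delta_j$. Let $\omega$ span it. Let $L\subseteq K$ be the subcomplex generated by the last entries of the sequences in the support of $\omega$. Let $L'$ consist of the cells that have no vertex in $L$.

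Fix the first $j-1$ entries of some sequence in the support of $\omega$, and regard the coefficient of $\omega$ as a function of the last entry. This is a nonzero cycle of rank $n$ in $L$. So $H^n(L)\neq0$.

By \eqref{eq:powers}, the dual of $V_j(G)$ is the space of cycles of rank $nj$ in the subcomplex $\Delta_j(\es,G)$ of $\Delta_j$. It is nonzero exactly when $\omega$ is supported in that subcomplex, that is, when $G\in L'$. As $V_j$ is generated by its one-dimensional value at $\es$, we get $V_j\cong\K_{L'}$. Therefore
\[
H^n(L')=H^n(\Xi V_j)(\es)=V_{j+1}(\es),
\]
which is nonzero because $j+1\leq\ell-1$. This contradicts Lemma \ref{lem:disjoint}.
\end{proof}

\begin{thm}\label{thm:bound}
Under Setup \ref{setup}, the algebra $\Gamma_K$ is $\ell$-homogeneous with $\ell\in\{2,3\}$. Moreover, $\ell=2$ if and only if $\dim H^n(K)=1$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:basic} and \ref{lem:homogeneous}, the algebra is $\ell$-homogeneous with $\ell\geq2$. The hypotheses of Proposition \ref{prop:key} hold, with $N$ equal to $\ell$ times the order of $\pi$.

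Suppose that $\ell\geq4$. Then $\ZZ/2\ell$ has a unit other than $\pm1$. By Dirichlet's theorem there are arbitrarily large primes $p\not\equiv\pm1\pmod{2\ell}$. For such a prime, $(p-1)/2$ is congruent modulo $\ell$ to some $j$ with $1\leq j\leq\ell-2$. If $p$ is large enough, then Proposition \ref{prop:key} and \eqref{eq:euler} give $b_j=1$. This contradicts Lemma \ref{lem:middle}.

Finally, $b_1=\dim H^n(K)$. If $\ell=2$, then $V_1\cong I_\es$ and $b_1=1$. If $\ell=3$, then $b_1\geq2$ by Lemma \ref{lem:middle}.
\end{proof}

\section{Classification results}\label{sec:classification}

\subsection{Centrally symmetric polytopes}
We need the following characterisation of Hanner polytopes. Hanner \cite{Han56} showed that the condition on faces is equivalent to the $3.2$ intersection property, and Hansen and Lima \cite{HL81} classified the polytopes with this property.

\begin{thm}[\cite{Han56,HL81}]\label{thm:hanner}
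A convex polytope $Q=-Q$ is a Hanner polytope if and only if any two disjoint proper faces of $Q$ are contained in a pair of opposite facets.
\end{thm}

\begin{thm}\label{thm:polytopes}
Let $Q=-Q$ be a convex polytope of dimension $n\geq1$ and let $K=\partial Q$. Then $\Gamma_K$ is $n$-representation-finite if and only if $Q$ is a Hanner polytope. In this case $\Gamma_K$ is $2$-homogeneous.
\end{thm}

\begin{proof}
For $F,G\in K$, let $A(F,G)$ be the subcomplex of those faces of $G$ that lie in a common facet with $F$. For $M=P_F$, group the summands of \eqref{eq:formula} according to the cell $H$ of $\bar\sigma\cap\bar G$. The part belonging to $H\leq G$ is a shift of $C^*(\{\sigma\mid\sigma\geq F,\ \sigma\geq H\})$. This is zero unless $H\in A(F,G)$. For $H\in A(F,G)$ it is $C^*(\{\sigma\geq E\})$, where $E$ is the smallest face containing $F$ and $H$. Evaluation on the fundamental cycle of $K$ is a quasi-isomorphism from this complex to $\K[-n]$. So we obtain a quasi-isomorphism
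\begin{equation}\label{eq:polytope}
(\nu_n^{-1}P_F)(G)\simeq C_*(A(F,G)),
\end{equation}
which is natural in $G$.

Assume that $Q$ is a Hanner polytope. By Theorem \ref{thm:hanner}, $A(F,G)$ consists of the faces of $G$ that are disjoint from $-F$. If $G\leq-F$, this is $\{\es\}$. Otherwise it is a deformation retract of the nonempty convex set $G\setminus(-F)$, and so it is acyclic. Hence $\nu_n^{-1}P_F\cong I_{-F}$ for all $F$. Since $\gldim\Gamma_K=n$, the algebra is $n$-representation-finite and $2$-homogeneous.

Conversely, assume that $\Gamma_K$ is $n$-representation-finite. Theorem \ref{thm:bound} gives $\ell=2$, so $\nu_n^{-1}P_F\cong I_{\pi F}$. By \eqref{eq:polytope}, $A(F,G)$ is acyclic unless $G\leq\pi F$. For a vertex $v$ we have $A(v,-v)=\{\es\}$, so $\pi v=-v$. Hence $\pi F=-F$ for all $F$.

Suppose that $F$ and $F'$ are disjoint proper faces which are not contained in opposite facets. Then $F$ and $-F'$ lie in no common facet. Choose $G\leq-F'$ minimal such that $F$ and $G$ lie in no common facet. Then $G\neq\es$, and $A(F,G)=\partial G$ is not acyclic. It follows that $G\leq-F$. So $-G$ is a nonempty face of both $F$ and $F'$, a contradiction. By Theorem \ref{thm:hanner}, $Q$ is a Hanner polytope.
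\end{proof}

\subsection{Simplicial complexes}
We now regard cells as sets of vertices. For a face $G$, let $K\setminus G$ be the subcomplex of faces disjoint from $G$. We write $F-v+u$ for $(F\setminus\{v\})\cup\{u\}$. A complex is \emph{pure of rank $n$} if all its facets have $n$ elements.

The following lemma is a form of Sarkaria's theorem on complexes whose deleted join is a pseudomanifold \cite{Sar91}.

\begin{lem}\label{lem:sarkaria}
Let $K$ be a simplicial complex which is pure of rank $n\geq1$. Assume that for each facet $G$, the complex $K\setminus G$ is pure of rank $n$, and each of its faces with $n-1$ elements lies in exactly two of its facets. Then $K\cong Z_{n_1}*\cdots*Z_{n_t}$ with $n_1+\cdots+n_t=n$.
\end{lem}

\begin{proof}
For a facet $F$ and $v\in F$, let $N(F,v)$ be the set of vertices $u\notin F$ such that $F-v+u$ is a facet. Applying the assumption to the face $F\setminus\{v\}$ of $K\setminus G$ gives:
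\begin{equation}\label{eq:allbutone}
\text{every facet $G$ disjoint from $F$ contains all but exactly one element of $N(F,v)$.}
\end{equation}
Every face of $K\setminus F$ lies in such a facet $G$. So $N(F,v)$ is not a face, and in particular it has at least two elements.

Fix disjoint facets $F$ and $G$, and let $O$ be the set of remaining vertices. For $v\in F$, let $o(v)$ be the unique element of $N(F,v)\cap O$. For $g\in G$, let $o(g)$ be the unique element of $N(G,g)\cap O$. For $o\in O$ put
\[
F_o=\{v\in F\mid o(v)=o\},\qquad G_o=\{g\in G\mid o(g)=o\}.
\]
Let $v\in F_o$ and $g\in G$. The facets $G$ and $G-g+o(g)$ are both disjoint from $F$. By \eqref{eq:allbutone} they contain equally many elements of $N(F,v)$. So $g\in N(F,v)$ if and only if $o(g)=o$. This proves the first of the following equalities, and the second is symmetric:
\begin{equation}\label{eq:nonfaces}
N(F,v)=G_o\cup\{o\}\quad(v\in F_o),\qquad N(G,g)=F_o\cup\{o\}\quad(g\in G_o).
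\end{equation}
In particular, $F_o$ is nonempty if and only if $G_o$ is nonempty.

For those $o$ with $G_o\neq\es$, each facet of $K\setminus F$ contains $|G_o|$ elements of $G_o\cup\{o\}$ by \eqref{eq:allbutone}. These numbers add up to $n$, so the facet has no other vertices. As every vertex in $O$ lies in a facet of $K\setminus F$, we conclude that $G_o\neq\es$ for all $o\in O$.

The sets $W_o=F_o\cup G_o\cup\{o\}$ therefore partition the vertices of $K$. By \eqref{eq:nonfaces}, the parts are the sets $N\cup\{v\in F\mid N(F,v)=N\}$, where $N$ runs through the sets $N(F,v)$. So the partition depends only on $F$. Symmetrically, it depends only on $G$.

Now exchange $o$ with an element of $F_o$ or of $G_o$. This gives a new pair of disjoint facets in which one of the two facets is unchanged, so the partition stays the same. Repeating such exchanges, we reach every pair $(F',G')$ of disjoint sets with
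\[
|F'\cap W_o|=|F_o|\quad\text{and}\quad|G'\cap W_o|=|G_o|\qquad\text{for all $o\in O$.}
\]
All these sets $F'$ and $G'$ are therefore facets. By \eqref{eq:nonfaces}, the sets $W_o\setminus F'$ and $W_o\setminus G'$ are not faces. Thus every subset of $W_o$ of size $|F_o|$ or $|G_o|$ is a face, and no subset of size $|F_o|+1$ or $|G_o|+1$ is a face. It follows that $|F_o|=|G_o|=:n_o$, and that $K$ is the join of the complexes $Z_{n_o}$ on the vertex sets $W_o$.
\end{proof}

A downward closed family of subsets of a finite set $W$ is \emph{self-dual} if it contains exactly one set from each pair of complementary subsets. The complex $Z_m$ is self-dual. By a theorem of Bier, see \cite{BPSZ05}, the deleted join of a self-dual complex with $|W|=d+1$ is a PL sphere of dimension $d-1$.

\begin{prop}\label{prop:kuratowski}
Let $K=Z_{n_1}*\cdots*Z_{n_t}$ and $n=n_1+\cdots+n_t$. Then $\nu_n^{-2}P_F\cong I_F$ for every face $F$. Hence $\Gamma_K$ is $n$-representation-finite and $3$-homogeneous.
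\end{prop}

\begin{proof}
The deleted join $\Delta_2$ of $K$ is the join of the deleted joins of the factors. So it is a PL sphere of dimension $2n-1$. Let $\Sigma$ be the link of the face $(F,\es)$ in $\Delta_2$, which is again a sphere. Then $C^*(\Delta_2(F,G))$ is the shift by $-|F|$ of the cochain complex of the subcomplex of $\Sigma$ obtained by deleting the vertices of the face $(\es,G\setminus F)$ of $\Sigma$.

If $G\subseteq F$, nothing is deleted. The complex is then independent of $G$, and its cohomology is one-dimensional in degree $2n$. Otherwise the subcomplex is a deformation retract of the complement of a nonempty closed simplex in $\Sigma$. It is acyclic by Alexander duality. The claim follows from Lemma \ref{lem:xi} and \eqref{eq:powers}, since $\gldim\Gamma_K=n$.
\end{proof}

\begin{thm}\label{thm:simplicial}
Let $K$ be a simplicial complex. Then $\Gamma_K$ is $n$-representation-finite if and only if $K$ is a point and $n=1$, or $K$ is the boundary of the $n$-dimensional cross-polytope, or $K\cong Z_{n_1}*\cdots*Z_{n_t}$ with $n_1+\cdots+n_t=n$.
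\end{thm}

\begin{proof}
For a point, $\Gamma_K$ is the path algebra of type $A_2$, which is $n$-representation-finite exactly for $n=1$. The cross-polytope is a Hanner polytope. So the listed complexes have the required property by Theorem \ref{thm:polytopes} and Proposition \ref{prop:kuratowski}.

Conversely, assume Setup \ref{setup}. By Lemma \ref{lem:basic}, $K$ is pure of rank $n$, and $H^*(\Delta_1(F,G))$ is concentrated in degree $n$ for all faces $F$ and $G$. Let $h(F,G)$ be its dimension, so that
\[
h(F,G)=\dim\Hom(P_G,\nu_n^{-1}P_F).
\]
If $F$ is a facet, then $h(F,G)$ is $1$ for $G\perp F$ and $0$ otherwise. By Theorem \ref{thm:bound} there are two cases.

\emph{The case $\ell=2$.} Here $h(F,G)\neq0$ if and only if $G\subseteq\pi F$. So the complement of each facet $F$ is $\pi F$. It follows that, for each vertex $v$, every facet contains exactly one of $v$ and $\pi v$.

Let $F$ lie in the support of a nonzero cycle of rank $n$, and let $v\in F$. Some other facet $F'$ in the support contains $F\setminus\{v\}$. Since $v\in F$ and $v\notin F'$, both $\pi v$ and $\pi^{-1}v$ belong to $F'\setminus F$. Hence $\pi^2v=v$ and $F'=F-v+\pi v$. The vertices thus fall into $n$ pairs $\{v,\pi v\}$, and every facet is a transversal of these pairs. Repeating the exchange shows that every transversal is a facet. So $K$ is the boundary of the cross-polytope.

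\emph{The case $\ell=3$.} Here $\nu_n^{-1}P_F\cong\nu_nI_{\pi F}$. Serre duality gives
\[
\Hom(P_G,\nu_nI_{\pi F})\cong D\Hom(I_{\pi F},P_G[n])\cong D\Hom(P_{\pi F},\nu_n^{-1}P_G),
\]
so $h(F,G)=h(G,\pi F)$. Let $G$ be a facet. Then $h(F,G)$ is $1$ for $\pi F\perp G$ and $0$ otherwise. For a vertex $v\in G$ the set $\Delta_1(v,G)$ is empty, and so $\pi v\in G$. Hence $\pi G=G$, and $h(F,G)=1$ for every face $F$ of $K\setminus G$.

In particular, such a face $F$ lies in a face of $K\setminus G$ with $n$ elements. If $|F|=n-1$ and $F$ lies in exactly $c$ of these, then $C^*(\Delta_1(F,G))$ is a complex $\K\to\K^c$ with injective differential. So $c-1=h(F,G)=1$. Lemma \ref{lem:sarkaria} now shows that $K$ is a join of van Kampen--Flores complexes.
\end{proof}

\section{Derived equivalences and star algebras}\label{sec:applications}

The next proof uses the exchange of complementary faces from Bier's argument, see \cite{BPSZ05,Mel11}.

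\begin{prop}\label{prop:derived}
Let $K$ be a self-dual complex on a set $W$ with $|W|=d+1\geq3$. Then $\Gamma_K$ is derived equivalent to $(\K A_2)^{\otimes d}$. Consequently, the algebra of a Kuratowski complex of rank $n$ is derived equivalent to $(\K A_2)^{\otimes 2n}$.
\end{prop}

\begin{proof}
Fix $w\in W$. If no face contains $w$, then $K$ is the full simplex on $W\setminus\{w\}$, and $\Gamma_K\cong(\K A_2)^{\otimes d}$. Otherwise choose a facet $F$ containing $w$. Let $K_0$ be obtained from $K$ by removing the single face $F$, and put $F^c=W\setminus F$. By self-duality, the faces of $K_0$ disjoint from $F$ are exactly the proper subsets of $F^c$. So $K'=K_0\cup\{F^c\}$ is again a self-dual complex, and it has fewer faces containing $w$.

The algebras $\Gamma_K$ and $\Gamma_{K'}$ are the one-point coextensions of $\Gamma_{K_0}$ by the modules $\K_{\partial F}$ and $\K_{\partial F^c}$. Over $\Gamma_{K_0}$ we have $(\Xi\K_{\partial F})(G)=C^*(\partial F\setminus G)$. If $G\perp F$, then $\partial F\setminus G=\partial F$. Otherwise it is a nonempty simplex, since no face of $K_0$ contains $F$. Hence
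\[
\nu^{-1}\K_{\partial F}\cong\K_{\partial F^c}[1-|F|].
\]
Two one-point (co)extensions are derived equivalent if a derived equivalence of the base algebras sends one module to the other \cite{BL03}. So $\Gamma_K$ and $\Gamma_{K'}$ are derived equivalent, and the first claim follows by induction.

The algebra of a join is the tensor product of the algebras of the factors, and tensor products preserve derived equivalence \cite{Ric91}. This gives the second claim.
\end{proof}

A \emph{star algebra} $\Lambda$ is given by arrows $a_i\colon x_i\to z$ and $b_j\colon z\to y_j$, together with some relations $a_ib_j=0$. The graph $\overline{B_\Lambda}$ has an edge between $x_i$ and $y_j$ when $a_ib_j\neq0$. The algebra is \emph{balanced} if neither this graph nor its bipartite complement has an isolated vertex. In this case $\Gamma_\Lambda$ is the incidence algebra of the poset with least element $z$ in which $y_j<x_i$ for each such edge \cite[Lemma 5.4]{JSV24}. We use the following results from \cite{JSV24}.
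\begin{enumerate}[(i)]
\item A $2$-representation-finite star algebra with more than three vertices is balanced \cite[Proposition 5.6]{JSV24}.
\item A balanced $\Lambda$ is $2$-representation-finite if and only if its Koszul dual is. The Koszul dual is the star algebra of the bipartite complement \cite[Propositions 3.11 and 5.5]{JSV24}.
\item A balanced $\Lambda$ is derived equivalent to $\Gamma_\Lambda$ and to its Koszul dual. It is $2$-representation-finite if and only if $\Gamma_\Lambda$ is \cite[Propositions 5.5 and 5.11]{JSV24}.
\end{enumerate}

\begin{cor}\label{cor:star}
Let $\Lambda$ be a star algebra and let $B$ be $\overline{B_\Lambda}$ or its bipartite complement. Assume that all vertices in one colour class of $B$ have degree $2$. Then $\Lambda$ is $2$-representation-finite if and only if $B$ is obtained by subdividing every edge of $C_4$, $K_5$ or $K_{3,3}$ once. In the last two cases $\Lambda$ is derived equivalent to $(\K A_2)^{\otimes4}$.
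\end{cor}

\begin{proof}
Either condition implies that $\Lambda$ is balanced, the first one by (i). Passing to the Koszul dual and to the opposite algebra if necessary, we may assume by (ii) that $B=\overline{B_\Lambda}$ and that every $x_i$ has degree $2$. Then $\Gamma_\Lambda=\Gamma_K$, where $K$ is the loopless multigraph with vertices $y_j$ and edges $x_i$. The graph $B$ is the subdivision of $K$.

If $\Gamma_K$ is $2$-representation-finite, then $K$ has no parallel edges by Lemma \ref{lem:basic}(a), so it is a simplicial complex. For $n=2$, Theorem \ref{thm:simplicial} lists the complexes $C_4$, $Z_2=K_5$ and $Z_1*Z_1=K_{3,3}$. The claims now follow from (iii) and Proposition \ref{prop:derived}, since $(\K A_2)^{\otimes4}$ is isomorphic to its opposite.
\end{proof}

\end{document}
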